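# Periodic fractional stable motions by averaging over a period

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pipiras and Taqqu proved that a self-similar symmetric $\alpha$-stable mixed moving average, $1<\alpha<2$, is a periodic fractional stable motion if and only if it has a canonical log-periodic representation. Their proof uses minimal representations, the structure theory of cyclic flows, and three functional equations over such flows. We give a short direct proof: the canonical representation is obtained by averaging the dilations of each section of the given kernel over one period. Beyond standard measure theory, the only input is the uniqueness of the spectral measure of a stable random vector. The proof works for all $0<\alpha<2$.

## 1. The theorem

### Definitions

Fix $0<\alpha<2$ and $H>0$, and put $\kappa=H-1/\alpha$. A *standard Lebesgue space* is a Borel subset of a Polish space with a $\sigma$-finite Borel measure. A set is called *measurable* if it belongs to the completed $\sigma$-field.

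For a finite list $\theta=(\theta_j,t_j)_j$ of pairs of reals and a Borel function $g:\mathbb R\to\mathbb R$, put
$$
N_\theta(g)=\int_{\mathbb R}\Big|\sum_j\theta_j\big(g(t_j+u)-g(u)\big)\Big|^\alpha du\in[0,\infty].
$$

A *kernel* $(X,\mu,G)$ consists of a standard Lebesgue space $(X,\mu)$ and a Borel function $G:X\times\mathbb R\to\mathbb R$ such that
$$G_t(x,u)=G(x,t+u)-G(x,u)$$
belongs to $L^\alpha(\mu(dx)du)$ for every $t$. Write $g_x=G(x,\cdot)$. The kernel represents the symmetric $\alpha$-stable (S$\alpha$S) *mixed moving average* $\xi(t)=\int G_t\,dM_\alpha$, whose finite-dimensional distributions are given by
$$
E\exp\Big(i\sum_j\theta_j\xi(t_j)\Big)=\exp\Big(-\int_XN_\theta(g_x)\,\mu(dx)\Big).\tag{1}
$$

Define the dilations
$$D_sg(u)=e^{-\kappa s}g(e^su),\qquad s\in\mathbb R.$$
A change of variables in (1) shows that the kernel with sections $D_sg_x$ represents $e^{-Hs}\xi(e^st)$. So $\xi$ is *$H$-self-similar* exactly when all these kernels represent $\xi$.

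Write $g'\sim g$ if $g'=b\,g(\cdot+a)+d$ almost everywhere, for some $a,d\in\mathbb R$ and $b\ne0$. This is an equivalence relation. Call $q>0$ a *period* of $g$ if $D_qg\sim g$. Call a kernel *periodic* if $g_x$ has a period for $\mu$-a.e. $x$.

A *periodic fractional stable motion* (PFSM) is a self-similar mixed moving average with a periodic kernel. This is Definition 2.1 of [1]. The condition is written there as $G(x,cu)=bG(x,u+a)+d$ with a scale factor $c\neq1$, and inverting the relation if necessary gives $c=e^q>1$. The alternative definition by flows is treated in Section 5.

Put $[y]_q=\lfloor y/q\rfloor$, $\{y\}_q=y-q[y]_q$ and $u_\pm^\kappa=|u|^\kappa1_{\{\pm u>0\}}$. Values at $u=0$ are immaterial. A *canonical kernel* is a kernel on the space $\{(z,v):z\in Z,\ 0\le v<q(z)\}$, with measure $\sigma(dz)dv$, of the form
$$
\begin{aligned}
K(z,v,u)={}&b_1(z)^{[v+\ln|u|]_{q(z)}}\Big(F_1\big(z,\{v+\ln|u|\}_{q(z)}\big)u_+^\kappa+F_2\big(z,\{v+\ln|u|\}_{q(z)}\big)u_-^\kappa\Big)\\
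&+1_{\{b_1(z)=1\}}1_{\{\kappa=0\}}F_3(z)\ln|u|.
\end{aligned}\tag{2}
$$
Here $(Z,\sigma)$ is a standard Lebesgue space, and $q>0$, $b_1\in\{-1,1\}$, $F_1,F_2,F_3$ are Borel functions.

A *mixed linear fractional stable motion* (mixed LFSM) is a process with a kernel of the form
$$
F_1(y)u_+^\kappa+F_2(y)u_-^\kappa\quad(\kappa\ne0),\qquad
F_1(y)\ln|u|+F_2(y)1_{(0,\infty)}(u)\quad(\kappa=0).\tag{3}
$$

### Statement

**Theorem.** *Let $0<\alpha<2$ and let $\xi$ be an $H$-self-similar S$\alpha$S mixed moving average. The following are equivalent.*

- (a) *$\xi$ is a PFSM, that is, some kernel of $\xi$ is periodic.*
- (b) *$\xi$ has a canonical kernel.*
- (c) *$\xi$ is distributed as the sum of two independent processes, one with a canonical kernel and the other a mixed LFSM.*
- (d) *Every kernel of $\xi$ is periodic.*

*Moreover, given a periodic kernel $(X,\mu,G)$, in (b) one can take $Z$ to be a Borel subset of $X$, $q(x)$ a period of $g_x$, and $\sigma(dx)=\mu(dx)/q(x)$. The functions $F_i$ are then given explicitly by (10) and (11).*

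### Previous work

For $1<\alpha<2$, the equivalence (a)$\Leftrightarrow$(c) is the main theorem of Pipiras and Taqqu [1, Theorem 3.1], and (a)$\Leftrightarrow$(b) is their Corollary 3.1. Independence of the kernel is due to the same authors [6]. The only earlier proof I know is theirs. It follows the flow method of Rosiński [8] and rests on five results:

1. the existence of minimal mixed moving average representations and of flows generating them [2];
2. the classification of cyclic flows, through the representation of a nonsingular flow as a special flow, and the classification of their cocycles [4];
3. the solution of two semi-additive functional equations over cyclic flows [5];
4. the description of processes generated by identity flows [3];
5. the equivalence of the kernel and flow definitions of a PFSM [6].

Sections 8 and 9 of [1] combine these results and solve the resulting equation for the kernel. The restriction $\alpha>1$ comes from item 1. It is remarked in [1] that the argument extends to $\alpha\le1$ under additional conditions. The monograph [7] is an account of the same flow method; I have not checked the range of $\alpha$ it covers.

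### What is new

The proof below uses none of items 1–5. It consists of one lemma, the averaging identity (9), and the solution of a functional equation in one real variable. No flow is constructed, and the period $q(x)$ need not be the smallest one, so fixed and cyclic points need not be separated. The proof gives the canonical data explicitly from any kernel, and it covers $0<\alpha\le1$ with no additional condition.

Some ingredients have precedents. The measurable choice of parameters and the recentring in Step 3 appear in [6, Section 4]. Working with ratios of spectral functions is an idea from Hardin [9]. The lemma is a version of the principle that an invariant class of spectral functions determines a component of the process independently of the representation; see [8], and [11, 12] for max-stable processes. No result of these papers is assumed in the proof of the theorem.

## 2. Preliminaries

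Besides the theorems of Fubini and Lusin, we use two textbook facts.

**(U) Uniqueness of the spectral measure** [13, Theorem 2.4.3]. *Let $0<\alpha<2$. Let $V,V'$ be $\mathbb R^k$-valued $L^\alpha$ functions on two measure spaces, with $\int|\langle w,V\rangle|^\alpha=\int|\langle w,V'\rangle|^\alpha$ for all $w\in\mathbb R^k$. Then $\int\varphi(V)=\int\varphi(V')$ for every Borel $\varphi\ge0$ satisfying $\varphi(\lambda y)=|\lambda|^\alpha\varphi(y)$ for all $\lambda\in\mathbb R$.*

Indeed, $\int\varphi(V)$ is the integral of $\varphi$ against the symmetric spectral measure of the S$\alpha$S vector $\int V\,dM_\alpha$, and the law of that vector determines this measure.

**(S) Measurable projection and selection** [14, Theorems 18.1 and 21.10]. *If $(X,\mu)$ is a standard Lebesgue space and $S\subset X\times\mathbb R^k$ is Borel, then the projection of $S$ on $X$ is measurable. There is a Borel map $\pi:X\to\mathbb R^k$ such that $(x,\pi(x))\in S$ for almost every $x$ in this projection.*

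If $g'=b\,g(\cdot+a)+d$ a.e., then $D_sg'=b\,(D_sg)(\cdot+e^{-s}a)+e^{-\kappa s}d$ a.e. Hence $D_s$ preserves $\sim$, and
$$
N_\theta(D_sg')=|b|^\alpha N_\theta(D_sg)\qquad\text{for all }s,\theta.\tag{4}
$$
Since also $D_sD_r=D_{s+r}$, we have:
$$
\text{if }g'\sim D_sg\text{ for some }s,\text{ then }g'\text{ and }g\text{ have the same periods.}\tag{5}
$$

For a kernel $(X,\mu,G)$, let
$$
S=\big\{(x,q,a,b,d):\ q>0,\ b\ne0,\ D_qg_x=b\,g_x(\cdot+a)+d\ \text{ a.e.}\big\}.
$$
By Fubini's theorem, the Lebesgue measure of the set of $u$ where the equality fails is a Borel function of $(x,q,a,b,d)$. So $S$ is Borel. By (S), the sets
$$
X_n=\{x:\ g_x\text{ has a period}\le n\},\qquad n=1,2,\dots,
$$
are measurable. The kernel is periodic exactly when their union is conull.

## 3. A comparison lemma

**Lemma.** *Let $(X,\mu,G)$ and $(X',\mu',G')$ represent the same process. Let $A\subset X$ and $A'\subset X'$ be measurable. Suppose that $x\in A$, $x'\in X'$ and $g_x\sim g'_{x'}$ imply $x'\in A'$. Then, for every $\theta$,*
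$$
\int_AN_\theta(g_x)\,\mu(dx)\le\int_{A'}N_\theta(g'_{x'})\,\mu'(dx').
$$

*Proof.* Put $h=\sum_j\theta_jG_{t_j}$. On $\Omega=\{h\ne0\}\subset X\times\mathbb R$, define a finite measure and a jointly measurable process by
$$
P(dx,du)=|h(x,u)|^\alpha\,\mu(dx)du,\qquad Y_t=G_t/h.
$$
Define $h',\Omega',P',Y'$ in the same way from $G'$. We must show that $P(x\in A)\le P'(x'\in A')$.

First, $Y$ and $Y'$ have the same finite-dimensional distributions. To see this, take times $r_1,\dots,r_k$ that include all the $t_j$, and let $V=(G_{r_1},\dots,G_{r_k})$ and $V'=(G'_{r_1},\dots,G'_{r_k})$. Then $h=\ell(V)$ and $h'=\ell(V')$ for the same linear form $\ell$. For a Borel set $B\subset\mathbb R^k$, apply (U) to $\varphi(y)=|\ell(y)|^\alpha1_B(y/\ell(y))$, with $\varphi=0$ where $\ell=0$. This gives $P(V/h\in B)=P'(V'/h'\in B)$.

Next define a Borel map $\Gamma:\Omega\to\mathbb R^{\mathbb Q}$ by
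$$
\Gamma=\Big(\int_0^r\arctan Y_t\,dt\Big)_{r\in\mathbb Q},
$$
and define $\Gamma'$ likewise. By Fubini's theorem, the mixed moments of the coordinates of $\Gamma$ depend only on the finite-dimensional distributions of $Y$. Each coordinate is bounded, so these moments determine the law. Thus $\Gamma$ and $\Gamma'$ have the same law.

If $\Gamma(x,u)=\Gamma'(x',u')$, then $Y_t(x,u)=Y'_t(x',u')$ for a.e. $t$. That is,
$$
\frac{g_x(t+u)-g_x(u)}{h(x,u)}=\frac{g'_{x'}(t+u')-g'_{x'}(u')}{h'(x',u')}\qquad\text{for a.e. }t,
$$
and therefore $g_x\sim g'_{x'}$.

Let $C\subset\Omega\cap(A\times\mathbb R)$ be a compact set such that $\Gamma|_C$ is continuous. Then $\Gamma(C)$ is compact, and the hypothesis gives
$$
P(C)\le P\big(\Gamma\in\Gamma(C)\big)=P'\big(\Gamma'\in\Gamma(C)\big)\le P'(x'\in A').
$$
By Lusin's theorem, the supremum of $P(C)$ over such sets is $P(x\in A)$. $\square$

## 4. Proof of the theorem

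### (a) implies (b)

Let $(X,\mu,G)$ be a periodic kernel of $\xi$. Delete the Borel set of those $x$ for which $g_x$ is a.e. constant; it contributes nothing to (1). (If nothing remains, then $\xi=0$ and (b) is trivial.) By (S), after deleting a Borel null set, there are Borel functions $q>0$, $a$, $b\neq0$, $d$ on $X$ such that, for every $x$,
$$
D_{q(x)}g_x=b(x)\,g_x(\cdot+a(x))+d(x)\quad\text{a.e.}\tag{6}
$$

For a given $\theta$, put $f_x(s)=N_\theta(D_sg_x)$. This is a Borel function of $(x,s)$ with values in $[0,\infty]$. By (4),
$$
f_x(s+q)=|b|^\alpha f_x(s)\quad\text{for all }s,\quad\text{whenever }(x,q,a,b,d)\in S.\tag{7}
$$

**Step 1: the multiplier is $\pm1$.** In this step let $\theta$ be the single pair $(1,1)$, so that
$$
f_x(s)=e^{-\alpha Hs}\int_{\mathbb R}|g_x(e^s+u)-g_x(u)|^\alpha du.
$$
Since $g_x$ is not a.e. constant, $f_x$ is not a.e. zero. By self-similarity, $\int_Xf_x(s)\,\mu(dx)$ is finite and independent of $s$. Hence, by Fubini's theorem,
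$$
\int_{\mathbb R}\frac{f_x(s)}{1+s^2}\,ds<\infty
$$
for all $x$ outside a Borel null set, which we delete.

Let $(x,q,a,b,d)\in S$. By (7),
$$\int_{kq}^{(k+1)q}f_x=|b|^{\alpha k}\int_0^qf_x,\qquad k\in\mathbb Z,$$
and so $\int_0^qf_x>0$. If $|b|\ne1$, these integrals grow exponentially as $k\to+\infty$ or as $k\to-\infty$. This contradicts the finiteness above. Hence $|b|=1$.

Thus $b(x)=\pm1$ in (6). Also, by (7), *for every $\theta$, each period of $g_x$ is an ordinary period of $f_x$.*

**Step 2: averaging.** Let $\theta$ be arbitrary. The kernels with sections $g_x$ and $D_sg_x$ both represent $\xi$. By (5), the lemma applies to them in both directions with $A=A'=X_n$. Therefore
$$
\int_{X_n}f_x(s)\,\mu(dx)=\int_{X_n}f_x(0)\,\mu(dx)\qquad\text{for all }s.\tag{8}
$$

A nonnegative Borel function $f$ with ordinary period $p$ and mean $\bar f=p^{-1}\int_0^pf\in[0,\infty]$ satisfies
$$
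(T-p)\bar f\le\int_0^Tf\le(T+p)\bar f,\qquad T>p.
$$
In particular, $\bar f$ does not depend on which period is used. For $x\in X_n$, the function $f_x$ has a period $p\le n$, so these inequalities hold with $n$ in place of $p$ when $T>n$. Integrating them over $X_n$ and using (8), we get
$$
(T-n)\int_{X_n}\bar f_x\,\mu(dx)\le T\int_{X_n}f_x(0)\,\mu(dx)\le(T+n)\int_{X_n}\bar f_x\,\mu(dx).
$$
Divide by $T$ and let $T\to\infty$. Then let $n\to\infty$, using $X_n\uparrow X$ and monotone convergence. Computing $\bar f_x$ with the period $q(x)$, we obtain the averaging identity
$$
\int_XN_\theta(g_x)\,\mu(dx)=\int_X\int_0^{q(x)}N_\theta(D_vg_x)\,dv\,\frac{\mu(dx)}{q(x)}.\tag{9}
$$

**Step 3: the form of $g_x$.** Fix $x$ and suppress it in $q,a,b,d$. Put
$$c=e^q,\qquad \beta=bc^\kappa,\qquad \delta=dc^\kappa,\qquad u_0=\frac{ca}{c-1}.$$
Relation (6) reads $g_x(cu)=\beta g_x(u+a)+\delta$ a.e. Replacing $u$ by $u+u_0/c$ and using $u_0/c+a=u_0$ gives
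$$
g_x(u_0+cu)=\beta\,g_x(u_0+u)+\delta\quad\text{a.e.}
$$
Since $b=\pm1$, we have $\beta=1$ exactly when $b=1$ and $\kappa=0$. Define
$$
(m,F_3(x))=\begin{cases}\big(\delta/(1-\beta),\,0\big),&\beta\ne1,\\ \big(0,\,\delta/q\big),&\beta=1,\end{cases}
\qquad \tilde g_x(u)=g_x(u_0+u)-m-F_3(x)\ln|u|.\tag{10}
$$
In both cases $\tilde g_x(cu)=\beta\tilde g_x(u)$ a.e. So, for $u$ outside one null set, $\tilde g_x(c^ku)=\beta^k\tilde g_x(u)$ for all $k\in\mathbb Z$. For $0\le r<q$, put
$$
F_1(x,r)=e^{-\kappa r}\tilde g_x(e^r),\qquad F_2(x,r)=e^{-\kappa r}\tilde g_x(-e^r),\qquad b_1(x)=b.\tag{11}
$$
These formulas show that $F_1,F_2,F_3,b_1$ are Borel in all their arguments.

Write $u=\pm e^{kq+r}$ with $k=[\ln|u|]_q$ and $r=\{\ln|u|\}_q$. For a.e. $u$,
$$
\tilde g_x(u)=\beta^k\tilde g_x(\pm e^r)=b^k\big(F_1(x,r)u_+^\kappa+F_2(x,r)u_-^\kappa\big).
$$
With $K$ defined by (2), this says that $K(x,0,\cdot)=g_x(u_0+\cdot)-m$ a.e. By inspection of (2), $K(x,v,\cdot)$ differs from $D_v\big(K(x,0,\cdot)\big)$ by an additive constant. Hence (4) gives
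$$N_\theta\big(K(x,v,\cdot)\big)=N_\theta(D_vg_x).$$

Substitute this in (9), and take $Z=X$ and $\sigma(dx)=\mu(dx)/q(x)$, which is $\sigma$-finite. The case of a single pair $\theta=(1,t)$ shows that $K$ has the integrability required of a kernel. The general case shows, by (1), that $K$ represents $\xi$. This proves (b) and the last assertion of the theorem.

### (b) implies (c)

Take the mixed LFSM to be zero.

### (c) implies (a)

From (2),
$$
D_{q(z)}\big(K(z,v,\cdot)\big)=b_1(z)K(z,v,\cdot)+1_{\{b_1(z)=1\}}1_{\{\kappa=0\}}F_3(z)q(z),
$$
so a canonical kernel is periodic. Each $D_s$ changes the functions (3) by at most an additive constant, so those kernels are periodic too. The disjoint union of the two kernels is periodic, and by (1) it represents the independent sum.

### (a) is equivalent to (d)

Clearly (d) implies (a). Conversely, let $(X',\mu',G')$ be a periodic kernel of $\xi$, and let $(X,\mu,G)$ be any kernel of $\xi$. Let $A\subset X$ and $A'\subset X'$ be the sets of points whose sections have no period. By (5) the lemma applies, and $\mu'(A')=0$. So $G_t=0$ a.e. on $A\times\mathbb R$ for every $t$.

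By Fubini's theorem, $g_x$ is a.e. constant for a.e. $x\in A$. But constant functions have periods. Hence $\mu(A)=0$. $\blacksquare$

**Remark 1.** The second canonical form in [1, Theorem 3.2] replaces $v+\ln|u|$ in (2) by $v+s(z)\ln|u|$, with $s(z)\ne0$. It contains (2) as the case $s=1$, and its sections have period $q(z)/|s(z)|$. So that theorem also follows, for all $0<\alpha<2$.

**Remark 2.** The lemma is needed in Step 2 because a constant sum of nonnegative periodic functions can exceed the sum of their means when the periods are unbounded. For example, enumerate $\mathbb Z$. For $k\geq1$ let $B_k=n_k+2^{k+1}\mathbb Z$, where $n_k$ is the first integer outside $B_1\cup\dots\cup B_{k-1}$. These sets partition $\mathbb Z$. The functions $1_{B_k}(\lfloor s\rfloor)$ therefore sum to $1$, while their means sum to $1/2$. Identity (8) excludes this behaviour.

## 5. The definition by flows

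Definition 2.2 of [1] calls $\xi$ a PFSM if its minimal kernel is generated by a periodic flow. This presupposes a minimal kernel with a generating flow. The equivalence of the two definitions is quoted in [1] from [6]. It was not needed above, but we prove it here so that the theorem holds under either definition without appeal to [6].

We write flows additively, with $s=\ln c$. Thus $\psi_s:X\to X$ is jointly Borel in $(s,x)$, $\psi_0$ is the identity, $\psi_{s+r}=\psi_s\circ\psi_r$, and each $\psi_s$ is nonsingular. The flow is *periodic* if for a.e. $x$ there is $p>0$ with $\psi_px=x$. Of the definition in [1] of a kernel generated by $\psi$, we need only this immediate consequence: for each $s$,
$$
D_sg_x\sim g_{\psi_sx}\tag{12}
$$
for a.e. $x$.

A kernel is *minimal* if the $G_t$ have full support and the ratios $G_t/G_r$, with $y/0=\infty$, generate the Borel $\sigma$-field of $X\times\mathbb R$ modulo null sets. See [9], and [10] for equivalent formulations.

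**Proposition.** *Suppose that a kernel and a flow satisfy (12). If the flow is periodic, so is the kernel. If the kernel is periodic and minimal, then the flow is periodic.*

*Proof.* The set of $(s,x)$ satisfying (12) is the projection of a Borel set, so it is measurable by (S). By Fubini's theorem, for a.e. $x$, (12) holds for a.e. $s$.

Take such an $x$ and suppose $\psi_px=x$ with $p>0$. Choose $s$ so that (12) holds at both $s$ and $s+p$. Then
$$D_{s+p}g_x\sim g_{\psi_{s+p}x}=g_{\psi_sx}\sim D_sg_x.$$
Applying $D_{-s}$ shows that $p$ is a period of $g_x$. This proves the first assertion.

Now let the kernel be minimal. Take countably many Borel sets separating the points of $X\times\mathbb R$. Each agrees a.e. with a set determined by countably many ratios. Hence there are a countable set $I\subset\mathbb R$ and a conull Borel set $W\subset X\times\mathbb R$ such that the vectors $(G_t)_{t\in I}$ at two distinct points of $W$ are never nonzero multiples of one another. Let $X^*$ be the conull set of those $x$ for which $(x,u)\in W$ for a.e. $u$.

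If $x,y\in X^*$ and $g_y\sim g_x$, then $x=y$. Indeed, write $g_y=b\,g_x(\cdot+a)+d$ a.e. For a.e. $u$, both $(y,u)$ and $(x,u+a)$ lie in $W$, and $G_t(y,u)=bG_t(x,u+a)$ for all $t\in I$. These two points must then coincide.

By nonsingularity and Fubini's theorem, for a.e. $x$, both (12) and $\psi_sx\in X^*$ hold for a.e. $s$. Take such an $x$ and a period $p$ of $g_x$. Choose $s$ so that both properties hold at $s$ and at $s+p$. Then
$$g_{\psi_{s+p}x}\sim D_{s+p}g_x\sim D_sg_x\sim g_{\psi_sx}.$$
Hence $\psi_{s+p}x=\psi_sx$, and so $\psi_px=x$. $\square$

Together with (a)$\Leftrightarrow$(d), this shows that the two definitions agree whenever the flow definition applies.
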